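\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\ot}{\otimes}
\newcommand{\trr}{\triangleright}
\newcommand{\trl}{\triangleleft}
\newcommand{\ov}{\overline}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\DM}{\mathcal{DM}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Classifying complements by coisoclinism]
{Classifying complements for Hopf algebras by coisoclinism}
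\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that two Hopf algebras $H$ and $H'$ occur as complements in one and the same extension $A\subseteq E$ if and only if they are \emph{coisoclinic}: there is a coalgebra isomorphism $H\to H'$ which is linear over the Hopf subalgebra generated by the coefficients of the adjoint coaction. Each coisoclinism class consists of the complements of a single universal extension, in which isomorphism of complements is conjugacy. The complements of any extension are read off from a cocommutative one. For finite dimensional Hopf algebras in characteristic zero this gives $[E:A]^f\le(\dim A)^{\Omega(\dim H)}$, where $\Omega$ counts prime factors, and the exponent is asymptotically optimal. Over any infinite field of characteristic $p$ the index can be infinite with $\dim E=p^5$. We also show that cocycle deformations need not be $r$-deformations and that left and right complements always coincide. This settles the three questions posed by Agore and Militaru.
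\end{abstract}

\maketitle

\section*{Introduction}

Let $A\subseteq E$ be an extension of Hopf algebras over a field $k$. An \emph{$A$-complement} of $E$ is a Hopf subalgebra $H$ for which the multiplication $A\ot H\to E$ is bijective. The number $[E:A]^f$ of isomorphism types of complements is the \emph{factorization index}. Agore and Militaru \cite[Theorem 2.5]{AM} proved that, once a complement $H$ is known, the others are its deformations $H_r$ along certain maps $r:H\to A$, and that $[E:A]^f$ counts these maps up to an equivalence relation. The description depends on the matched pair attached to $A$ and $H$. It does not say which Hopf algebras can be reached from $H$, nor how many. This leads to the following:

\textbf{Universal complements problem:} \textit{Let $H$ be a Hopf algebra. Describe, in terms of $H$ alone, the Hopf algebras which occur together with $H$ as complements in some extension, and decide when they are finite in number.}

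Two cases serve as models. The complements of $S_{n-1}$ in $S_n$ are, up to isomorphism, all groups of order $n$ \cite{AMgr}. Recently Agore \cite[Theorems A--C]{Ag} proved the analogue for $n$-dimensional Lie algebras and their enveloping algebras in characteristic zero. There the Lie algebra of formal vector fields replaces $S_n$, and isomorphic Lie complements are conjugate. She also observed that, in general, no factorization has all $n$-dimensional Hopf algebras as complements \cite[Remark 3.8]{Ag}.

We give the description for every Hopf algebra over every field. Let $H_{\ad}$ be the Hopf subalgebra generated by the coefficients of the adjoint coaction of $H$. We call $H'$ \emph{coisoclinic} to $H$ if there is a coalgebra isomorphism $f:H\to H'$ with $f(hx)=f(h)f(x)$ for all $h\in H$, $x\in H_{\ad}$. Our main result, Theorem~\ref{th:main}, says that the deformations $H_r$, taken over all matched pairs, are exactly the Hopf algebras coisoclinic to $H$. All of them are complements in a single extension $\bA(H)\subseteq\bE(H)$, in which each isomorphism between complements is conjugation by a unique group-like element of $\bA(H)$. For complex function algebras on finite groups of equal order, coisoclinism is Hall's isoclinism \cite{Hall}, whence the name.

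We also answer the three questions of \cite[Section 5]{AM}. The first asks whether every cocycle deformation is an $r$-deformation, and the third whether the left and right factorization indices can differ. Both answers are negative. The second asks for an extension of finite dimensional Hopf algebras with infinite index. One exists if and only if $k$ is infinite and of positive characteristic. Infinite indices were known for Lie algebras \cite{AMLie} and for their infinite dimensional enveloping algebras \cite{Ag}. In the other direction, finiteness for semisimple $E$ in characteristic zero follows from the finiteness of the set of coideal subalgebras \cite{EW}.

Our tools include the Hopf cocenter \cite{An, CK} and the Hopf image \cite{BB}. Gradings have appeared before in related settings. The graded twistings of Bichon, Neshveyev and Yamashita \cite{BNY} are complements of a group algebra in a smash product. M\"uller, Pe\~na Pollastri and Plavnik \cite{MPP} showed that an exact factorization of fusion categories induces one of the universal grading groups, a result akin to Theorem~\ref{th:red}(2) below.

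Here is the plan. Section~\ref{se:prel} fixes notation. Section~\ref{se:class} proves Theorem~\ref{th:main} in three steps, one of which reduces the complements of any extension to the cocommutative case. Section~\ref{se:index} bounds the factorization index, first in terms of $\dim A$ and $\dim H$ (Theorem~\ref{th:bound}) and then in terms of $H$ alone (Theorem~\ref{th:unif}). Section~\ref{se:ex} contains examples, among them the counterexample on cocycle deformations, the extension of infinite index, and two optimality results. Left and right complements are compared in Section~\ref{se:lr}, and Section~\ref{se:open} records what remains open.

\section{Preliminaries}\label{se:prel}

Except in Section~\ref{se:lr}, $k$ is a field. Antipodes are not assumed to be bijective. We write $\Delta(c)=c_1\ot c_2$, and $G(H)$, $P(H)$ for the group-like and primitive elements of $H$. A complement is a right complement, as in the Introduction.

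If $H$ is an $A$-complement of $E$, then $E$ is the bicrossed product $A\bowtie H$ of a matched pair, and each matched pair arises in this way \cite[Theorems 7.2.2 and 7.2.3]{Majid}. Thus $(A,\trr)$ is a left $H$-module coalgebra, $(H,\trl)$ is a right $A$-module coalgebra, $h\trr1=\eps(h)1$, $1\trl a=\eps(a)1$, and for $a,b\in A$, $g,h\in H$:
\begin{align}
ha&=(h_1\trr a_1)(h_2\trl a_2),\label{mp0}\\
h\trr(ab)&=(h_1\trr a_1)\bigl((h_2\trl a_2)\trr b\bigr),\label{mp2}\\
(gh)\trl a&=\bigl(g\trl(h_1\trr a_1)\bigr)(h_2\trl a_2),\label{mp3}\\
h_1\trl a_1\ot h_2\trr a_2&=h_2\trl a_2\ot h_1\trr a_1.\label{mp4}
\end{align}
The projection $\pi:E\to H$, $\pi(ah)=\eps(a)h$, is a right $H$-linear coalgebra map.

A coalgebra map $r:H\to A$ is \emph{cocentral} if $r(h_1)\ot h_2=r(h_2)\ot h_1$. It is a \emph{deformation map} if, in addition, $r(1)=1$ and
\begin{equation}\label{dm}
r\bigl((h\trl r(g_1))g_2\bigr)=r(h_1)\bigl(h_2\trr r(g)\bigr).
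\end{equation}
Let $\DM(H,A)$ be the set of deformation maps. For $r\in\DM(H,A)$, the coalgebra $H$ with the product $h\bullet g=(h\trl r(g_1))g_2$ is a Hopf algebra $H_r$. The following is contained in \cite[Theorems 2.6 and 2.8]{AM} and their proofs.

\begin{theorem}[Agore--Militaru]\label{th:AM}
Put $f_r(h)=r(h_1)h_2\in E$. Then $r\mapsto f_r(H)$ is a bijection from $\DM(H,A)$ to the set of $A$-complements of $E$. The map $f_r:H_r\to f_r(H)$ is an isomorphism of Hopf algebras, whose inverse is the restriction of $\pi$.
\end{theorem}

We attach three Hopf algebras to a Hopf algebra $H$.

The \emph{cocommutative part} $H_c$ is the sum of all cocommutative subcoalgebras. It is a Hopf subalgebra, since $k1$, $H_cH_c$ and $S(H_c)$ are cocommutative subcoalgebras. Every cocentral map with values in $H$ takes its values in $H_c$.

Let $\delta_H(h)=h_2\ot S(h_1)h_3$ be the adjoint coaction. Its coefficient coalgebra $C_H$ is the smallest subspace with $\delta_H(H)\subseteq H\ot C_H$. We denote by $H_{\ad}$ the Hopf subalgebra generated by $C_H$. If $H$ is cocommutative, then $H_{\ad}=k$. If $H=\mathcal O(G)$ for a finite group scheme $G$, then $H_{\ad}=\mathcal O(G/Z(G))$, because $Z(G)$ is the kernel of the conjugation representation.

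Let $J_H$ be the smallest subspace with $(\Delta-\Delta^{\rm cop})(H)\subseteq H\ot J_H$. A coalgebra map defined on $H$ is cocentral exactly when it kills $J_H$. The \emph{Hopf cocenter} \cite{An, CK} is
$$\ov H=H/HJ_HH,$$
and we write $h\mapsto\ov h$ for the projection. Here $J_H$ is a coideal, since its annihilator is the centre of $H^*$, so $\ov H$ is a cocommutative bialgebra. The maps $h\mapsto\ov h\ot1$ and $h\mapsto1\ot h$ commute under convolution. Hence so do $h\mapsto\ov{S(h)}\ot1$ and $h\mapsto1\ot h$. This means that $S(J_H)\subseteq HJ_HH$, so $\ov H$ is a Hopf algebra. Cocentrality gives $h_2\ot\ov{S(h_1)h_3}=h\ot1$, and therefore
\begin{equation}\label{adtriv}
\ov x=\eps(x)1\qquad(x\in H_{\ad}).
\end{equation}

We shall use the following standard facts (see \cite{Mont}, and \cite[Section 1]{BNY} for the last).
\begin{enumerate}
\item[(F1)] The dimension of a Hopf subalgebra or Hopf quotient of a finite dimensional Hopf algebra $H$ divides $\dim H$ (Nichols--Zoeller).
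\item[(F2)] If $\dim H$ is finite and non-zero in $k$, then $P(H)=0$. Indeed, a non-zero primitive generates a polynomial algebra in characteristic zero, and a Hopf subalgebra of dimension divisible by $p$ in characteristic $p$.
\item[(F3)] Over an algebraically closed field, a cocommutative coalgebra is a direct sum of pointed irreducible subcoalgebras, and a cocommutative Hopf algebra without non-zero primitives is a group algebra.
\item[(F4)] A cocentral map $c:H\to kU$ to a group algebra splits $H$ into subcoalgebras, $H=\bigoplus_{u\in U}H^u$, where $H^u=\{h\mid h_1\ot c(h_2)=h\ot u\}$. On $H^u$ we have $c(h)=\eps(h)u$.
\end{enumerate}

\begin{lemma}\label{le:conv}
Let $\alpha,\beta:D\to E$ be coalgebra maps into a Hopf algebra such that
$$\beta(d_2)\ot S\alpha(d_1)\,\alpha(d_3)=\beta(d_2)\ot S\beta(d_1)\,\beta(d_3)\qquad(d\in D).$$
Then $c(d)=\alpha(d_1)\,S\beta(d_2)$ is a coalgebra map and $\beta(d_1)\ot c(d_2)=\beta(d_2)\ot c(d_1)$.
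\end{lemma}

\begin{proof}
In the convolution algebra $\Hom(D,E\ot E)$ put $b=\beta\ot1$, $\alpha'=1\ot\alpha$ and $\beta'=1\ot\beta$. The hypothesis reads $\alpha'^{-1}b\,\alpha'=\beta'^{-1}b\,\beta'$. So $b$ commutes with $\alpha'\beta'^{-1}=1\ot c$, which is the last assertion. It follows that
$$\Delta c(d)=\alpha(d_1)\,S\beta(d_3)\ot c(d_2)=\alpha(d_1)\,S\beta(d_2)\ot c(d_3)=c(d_1)\ot c(d_2).$$
Clearly $\eps c=\eps$.
\end{proof}

\section{Classifying complements by coisoclinism}\label{se:class}

\begin{definition}
A \emph{coisoclinism} between Hopf algebras is a coalgebra isomorphism $f:H\to H'$ such that
\begin{equation}\label{coiso}
f(hx)=f(h)f(x)\qquad(h\in H,\ x\in H_{\ad}).
\end{equation}
If one exists, $H$ and $H'$ are called \emph{coisoclinic}.
\end{definition}

The next lemma shows that this is an equivalence relation.

\begin{lemma}\label{le:coiso}
A coisoclinism $f:H\to H'$ satisfies $f(1)=1$ and
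\begin{equation}\label{fad}
h_2\ot f\bigl(S(h_1)h_3\bigr)=h_2\ot Sf(h_1)\,f(h_3).
\end{equation}
Thus $(f\ot f)\delta_H=\delta_{H'}f$, and $f$ restricts to a Hopf algebra isomorphism $H_{\ad}\to H'_{\ad}$. Inverses and composites of coisoclinisms are coisoclinisms.
\end{lemma}

\begin{proof}
Taking $x=1$ and $h=f^{-1}(1)$ in \eqref{coiso} gives $f(1)=1$. Since $h_1\ot h_3\ot S(h_2)h_4$ lies in $H\ot H\ot H_{\ad}$, we have
$$h_3\ot f(h_1)f\bigl(S(h_2)h_4\bigr)=h_3\ot f\bigl(h_1S(h_2)h_4\bigr)=h_1\ot f(h_2).$$
Therefore
$$h_2\ot f\bigl(S(h_1)h_3\bigr)=h_4\ot Sf(h_1)\,f(h_2)f\bigl(S(h_3)h_5\bigr)=h_2\ot Sf(h_1)\,f(h_3).$$
In particular $f(C_H)=C_{H'}$. The restriction of $f$ to $H_{\ad}$ is an injective bialgebra map, so it commutes with the antipodes and has image $H'_{\ad}$. The last assertion now follows from \eqref{coiso}.
\end{proof}

Let $\bG(H)$ be the group of coisoclinisms $H\to H$, with product $\sigma\tau:=\tau\circ\sigma$, so that it acts on $H$ from the right. Our main result is:

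\begin{theorem}[\textbf{Classification of complements}]\label{th:main}
Every Hopf algebra $H$ is a complement in an extension $\bA(H)\subseteq\bE(H)$, with $\bA(H)$ cocommutative and $G(\bA(H))=\bG(H)$, which has the following properties.

$(1)$ For a Hopf algebra $H'$ the following are equivalent:
\begin{enumerate}
\item[(a)] $H$ and $H'$ are isomorphic to two complements in some extension $A\subseteq E$;
\item[(b)] $H'\cong H_r$ for a deformation map $r$ of some matched pair $(A,H,\trr,\trl)$;
\item[(c)] $H'$ is coisoclinic to $H$;
\item[(d)] $H'$ is isomorphic to an $\bA(H)$-complement of $\bE(H)$.
\end{enumerate}

$(2)$ Every Hopf algebra isomorphism between two $\bA(H)$-complements of $\bE(H)$ has the form $e\mapsto\sigma^{-1}e\sigma$ for a unique $\sigma\in G(\bA(H))$.

In particular, the largest factorization index of an extension having $H$ as a complement is $[\bE(H):\bA(H)]^f$, the number of isomorphism types of Hopf algebras coisoclinic to $H$.
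\end{theorem}

The proof has three steps. The first finds what all complements have in common.

\begin{proposition}\label{pr:nec}
Let $H$ and $H'=f_r(H)$ be two $A$-complements of $E$. Then $H_{\ad}=H'_{\ad}$ inside $E$, and $f_r:H\to H'$ is a coisoclinism.
\end{proposition}

\begin{proof}
Using the cocentrality of $r$ twice, we obtain
\begin{align*}
h_2\ot Sf_r(h_1)\,f_r(h_3)&=h_3\ot S(h_2)\,Sr(h_1)\,r(h_4)h_5\\
&=h_4\ot S(h_3)\,Sr(h_1)\,r(h_2)h_5=h_2\ot S(h_1)h_3.
\end{align*}
Hence $C_{H'}=C_H$ and $H'_{\ad}=H_{\ad}$. For $x\in H_{\ad}$, the element $f_r(h)x$ lies in $H'$ and is sent by $\pi$ to $hx$. So $f_r(hx)=f_r(h)x$. Taking $h=1$ gives $f_r(x)=x$, and \eqref{coiso} follows.
\end{proof}

The second step shows that all remaining freedom is cocommutative.

\begin{theorem}[\textbf{Reduction of complements}]\label{th:red}
Let $H$ be an $A$-complement of $E$.

$(1)$ $B=A_cH$ is a Hopf subalgebra of $E$, and the $A$-complements of $E$ are precisely the $A_c$-complements of $B$.

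$(2)$ For each complement $H'$, the natural map $A_c\ot\ov{H'}\to\ov B$ is bijective. In particular $\ov B=A_c\bowtie\ov H$, with $\ov h\trr a=h\trr a$ and $\ov h\trl a=\ov{h\trl a}$.

$(3)$ Composition with $H\to\ov H$ is a bijection $\DM(\ov H,A_c)\to\DM(H,A)$. Equivalently, $H'\mapsto\ov{H'}$ is a bijection from the $A$-complements of $E$ to the $A_c$-complements of $\ov B$.
\end{theorem}

\begin{proof}
$(1)$ Let $a\in A_c$. By \eqref{mp4},
$$h_1\trl a_1S(a_3)\ot h_2\trr a_2=h_2\trl a_2S(a_3)\ot h_1\trr a_1.$$
As $A_c$ is cocommutative, this says that $h_1\ot h_2\trr a=h_2\ot h_1\trr a$. Hence
$$\Delta(h\trr a)=h_1\trr a_1\ot h_2\trr a_2=h_2\trr a_1\ot h_1\trr a_2=\Delta^{\rm cop}(h\trr a).$$
So the subcoalgebra $H\trr A_c$ lies in $A_c$. By \eqref{mp0}, $HA_c\subseteq A_cH$, and $B$ is a Hopf subalgebra. Cocentral maps $H\to A$ take values in $A_c$, so $\DM(H,A)=\DM(H,A_c)$. Now apply Theorem~\ref{th:AM} to $E$ and to $B$.

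$(2)$ Put $D=\Delta-\Delta^{\rm cop}$ and let $a\in A_c$. For $h\in H'$ we have $D(ah)=\Delta(a)D(h)$, so $J_{H'}\subseteq J_B\subseteq A_cJ_{H'}$. For $b\in B$ we have
$$D(b)(1\ot a)=D(ba_1)\bigl(S(a_2)\ot1\bigr)\in B\ot J_B,$$
so $J_BA_c\subseteq J_B$. Thus $J_{H'}A_c\subseteq A_cJ_{H'}$. Since $B=A_cH'$, we get
$$BJ_BB=BJ_{H'}A_cH'=BJ_{H'}H'=A_c\,(H'J_{H'}H').$$
This proves the bijectivity. The actions are obtained by projecting \eqref{mp0} to $\ov B$.

$(3)$ Let $R\in\DM(\ov H,A_c)$. The map $h\mapsto R(\ov h)$ is unital and cocentral, it satisfies \eqref{dm} by $(2)$, and it determines $R$. Conversely, let $r\in\DM(H,A)$ and $H'=f_r(H)$. By $(2)$ and Theorem~\ref{th:AM}, $\ov{H'}=f_R(\ov H)$ for some $R\in\DM(\ov H,A_c)$. The element $r(h_1)\ov{h_2}$ lies in $\ov{H'}$ and projects to $\ov h$, so it equals $f_R(\ov h)$. Applying $\Id\ot\eps$ gives $r(h)=R(\ov h)$.
\end{proof}

The third step is the construction of the universal extension. Fix $H$ and write $\bG=\bG(H)$. Let $\Pp$ be the set of all products $\bullet$ which turn the coalgebra $H$ into a Hopf algebra $H_\bullet$ such that $\Id:H\to H_\bullet$ is a coisoclinism. Let $F$ be the free product of the algebra $k\bG$ and of all the algebras $H_\bullet$, $\bullet\in\Pp$. The comultiplications, counits and antipodes of the factors extend to a Hopf algebra structure on $F$. The rules
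$$y\cdot\sigma=\sigma(y)\quad(\sigma\in\bG),\qquad y\cdot h=y\bullet h\quad(h\in H_\bullet)$$
make $H$ a right $F$-module coalgebra.

Define $\bE=\bE(H)$ as the quotient of $F$ by the sum of all Hopf ideals annihilating $H$. This is the Hopf image of the action in the sense of \cite{BB}. Let $\iota_\bullet:H_\bullet\to\bE$ be the canonical maps, and consider the coalgebra map
$$\pi:\bE\to H,\qquad\pi(e)=1\cdot e.$$
Since $\pi\iota_\bullet=\Id$, each $\iota_\bullet$ is injective. We identify $H$, with its original product, with its image in $\bE$. We do the same for $\bG$, which acts faithfully on $H$.

Let $\bA=\bA(H)$ be the largest subcoalgebra of $\bE$ on which $\pi(a)=\eps(a)1$. The subcoalgebras $k\bG$, $\bA\bA$ and $S(\bA)$ have this property; for the last one note that $1\cdot S(a)=1\cdot a_1S(a_2)$. So $\bA$ is a Hopf subalgebra containing $\bG$.

\begin{lemma}\label{le:faith}
$(1)$ Let $\alpha,\beta:D\to\bE$ be coalgebra maps such that $y\cdot\alpha(d)=y\cdot\beta(d)$ for all $y\in H$, $d\in D$. Then $\alpha=\beta$.

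$(2)$ Let $\bullet,\diamond\in\Pp$ and let $\sigma:H_\bullet\to H_\diamond$ be a Hopf algebra isomorphism. Then $\sigma\in\bG$ and $\sigma^{-1}\iota_\bullet(h)\sigma=\iota_\diamond(\sigma(h))$ for all $h\in H$.

$(3)$ For $x\in H_{\ad}$, $\bullet\in\Pp$ and $\sigma\in\bG$ we have $\iota_\bullet(x)=x$ and $\sigma^{-1}x\sigma=\sigma(x)$.
\end{lemma}

\begin{proof}
$(1)$ The coideal $(\alpha-\beta)(D)$ generates a bi-ideal $N$ which annihilates $H$. Modulo $N$ the maps $\alpha$ and $\beta$ agree, and hence so do their convolution inverses $S\alpha$ and $S\beta$. Thus $N$ is a Hopf ideal, and $N=0$ by the definition of $\bE$.

$(2)$ As a map $H\to H_\bullet\to H_\diamond\to H$, $\sigma$ is a composite of coisoclinisms. Both sides of the formula are coalgebra maps in $h$, and both act on $H$ by $y\mapsto y\diamond\sigma(h)$. Apply $(1)$.

$(3)$ The first formula follows from $(1)$, as $y\bullet x=yx$. For the second, let $\diamond$ be the product for which $\sigma:H\to H_\diamond$ is a Hopf algebra isomorphism. Composing this isomorphism with the coisoclinism $\sigma^{-1}:H\to H$ shows that $\diamond\in\Pp$. Since $\sigma(x)\in H_{\ad}$, part $(2)$ gives $\sigma^{-1}x\sigma=\iota_\diamond(\sigma(x))=\sigma(x)$.
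\end{proof}

\begin{theorem}[\textbf{Realization of complements}]\label{th:real}
The $\bA$-complements of $\bE$ are exactly the Hopf subalgebras $\iota_\bullet(H)$, $\bullet\in\Pp$. If $r$ is the deformation map of $\iota_\bullet(H)$, then $f_r=\iota_\bullet$ and $H_r=H_\bullet$.
\end{theorem}

\begin{proof}
Write $\delta_H(y)=y_{[0]}\ot y_{[1]}\in H\ot H_{\ad}\subseteq H\ot\bE$. We first prove the Yetter--Drinfeld condition
\begin{equation}\label{yd}
\delta_H(y\cdot e)=y_{[0]}\cdot e_2\ot S(e_1)\,y_{[1]}\,e_3\qquad(y\in H,\ e\in\bE).
\end{equation}
The elements $e$ which satisfy it for all $y$ form a subalgebra, so it suffices to treat generators. In any Hopf algebra, right multiplication and the adjoint coaction satisfy \eqref{yd}. We apply this to $H_\bullet$. By Lemma~\ref{le:coiso} we have $\delta_{H_\bullet}=\delta_H$, and by Lemma~\ref{le:faith}(3) the map $\iota_\bullet$ is the identity on $H_{\ad}$. Applying $\Id\ot\iota_\bullet$ therefore gives \eqref{yd} for $e\in\iota_\bullet(H)$. For $e=\sigma\in\bG$ the same two lemmas give
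$$\delta_H(\sigma(y))=\sigma(y_{[0]})\ot\sigma(y_{[1]})=y_{[0]}\cdot\sigma\ot\sigma^{-1}y_{[1]}\sigma.$$
So \eqref{yd} holds.

Fix $\bullet\in\Pp$ and put $\beta=\iota_\bullet\pi:\bE\to\bE$. Take $y=1$ in \eqref{yd}, compute the left hand side in $H_\bullet$, and apply $\iota_\bullet$ to the first tensor factor. We obtain
$$\beta(e_2)\ot S\beta(e_1)\,\beta(e_3)=\beta(e_2)\ot S(e_1)e_3.$$
By Lemma~\ref{le:conv}, $c(e)=e_1\,S\beta(e_2)$ is a coalgebra map. If $S_\bullet$ is the antipode of $H_\bullet$, then $\pi c(e)=\pi(e_1)\bullet S_\bullet\pi(e_2)=\eps(e)1$. Hence $c(\bE)\subseteq\bA$. We have $c(e_1)\beta(e_2)=e$. Moreover, for $a\in\bA$ and $h\in H$,
$$\pi\bigl(a\,\iota_\bullet(h)\bigr)=\eps(a)h,\qquad c\bigl(a\,\iota_\bullet(h)\bigr)=\eps(h)a.$$
Thus $e\mapsto c(e_1)\ot\beta(e_2)$ is inverse to the multiplication $\bA\ot\iota_\bullet(H)\to\bE$, and $\iota_\bullet(H)$ is a complement. In particular $H$ is a complement, $\pi$ is the projection of Section~\ref{se:prel}, and $h\trl a=\pi(ha)=h\cdot a$. The last assertion of the theorem holds because $f_r$ and $\iota_\bullet$ both invert the restriction of $\pi$ to $\iota_\bullet(H)$.

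Finally, let $f_r(H)$ be any complement and let $\bullet$ be the product of $H_r$. By Proposition~\ref{pr:nec}, $\bullet\in\Pp$. We have
$$y\cdot f_r(h)=\pi\bigl(f_r(y)f_r(h)\bigr)=y\bullet h,$$
so $f_r=\iota_\bullet$ by Lemma~\ref{le:faith}(1).
\end{proof}

\begin{proof}[The proof of Theorem~\ref{th:main}]
By Theorem~\ref{th:red}(1), the subalgebra $\bA_cH$ contains every $\iota_\bullet(H)$. It also contains $\bG$, so it equals $\bE$. Hence $\bA=\bA_c$ is cocommutative.

In $(1)$, the equivalence of (a) and (b) is Theorem~\ref{th:AM}, and (a) implies (c) by Proposition~\ref{pr:nec}. Given a coisoclinism $H\to H'$, we transport the product of $H'$ to $H$ and obtain $\bullet\in\Pp$ with $H_\bullet\cong H'$. So (c) implies (d) by Theorem~\ref{th:real}. Clearly (d) implies (a).

For $(2)$, let $\psi:\iota_\bullet(H)\to\iota_\diamond(H)$ be an isomorphism and put $\sigma=\iota_\diamond^{-1}\psi\iota_\bullet$. By Lemma~\ref{le:faith}(2), $\sigma\in\bG$ and $\psi$ is conjugation by $\sigma$. Suppose that $a\in G(\bA)$ also induces $\psi$. Applying $\pi$ to $a^{-1}\iota_\bullet(h)a=\iota_\diamond(\sigma(h))$ gives $h\cdot a=\sigma(h)$. Hence $a=\sigma$ by Lemma~\ref{le:faith}(1) with $D=k$. Every $a\in G(\bA)$ induces an isomorphism from $H$ to the complement $a^{-1}Ha$, so this also proves that $G(\bA)=\bG$.
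\end{proof}

\section{The factorization index}\label{se:index}

In the absence of primitive elements, Theorem~\ref{th:red} turns the description of complements into a problem about groups.

\begin{proposition}\label{pr:groups}
Let $k$ be algebraically closed and let $H$ be an $A$-complement of $E$. Assume that $P(A)=0$ or $P(\ov H)=0$. Put $G=G(A)$, $U=G(\ov H)$ and $\Gamma=G(A_c\bowtie\ov H)=GU$. Then $H'\mapsto G(\ov{H'})$ is a bijection from the $A$-complements of $E$ to the subgroups $V\le\Gamma$ with $\Gamma=GV$ and $G\cap V=1$. It sends the complement given by $r\in\DM(\ov H,A_c)$ to $\{r(u)u\mid u\in U\}$.
\end{proposition}

\begin{proof}
By (F3), $A_c=kG$ or $\ov H=kU$. In either case, restriction to group-like elements identifies the coalgebra maps $\ov H\to A_c$ and $\ov H\ot\ov H\to A_c$ with the maps of sets $U\to G$ and $U\times U\to G$. By cocommutativity, both sides of \eqref{dm} are coalgebra maps $\ov H\ot\ov H\to A_c$. Hence restriction is a bijection $\DM(\ov H,A_c)\to\DM(kU,kG)$. It remains to use Theorem~\ref{th:red}(3), and Theorem~\ref{th:AM} for $kG\subseteq k\Gamma$.
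\end{proof}

Let $\Omega(n)\le\log_2n$ be the number of prime factors of $n$, counted with multiplicity.

\begin{theorem}\label{th:bound}
Let $H$ be an $A$-complement of a finite dimensional Hopf algebra $E$. Assume that $\dim A$ or $\dim H$ is non-zero in $k$, as is always the case in characteristic zero. Then $E$ has at most $(\dim A)^{\Omega(\dim H)}$ distinct $A$-complements. In particular
$$[E:A]^f\le(\dim A)^{\Omega(\dim H)}.$$
\end{theorem}

\begin{proof}
Distinct complements remain distinct after extension of scalars, so we may take $k$ algebraically closed. By (F1) and (F2), Proposition~\ref{pr:groups} applies. We have $|G|\le\dim A$, and $|U|$ divides $\dim H$.

Order the cosets $Gu$, $u\in U$. A complement $V$ of $G$ in $\Gamma$ meets each of them in exactly one element. Put $V_0=1$. As long as $V_i\ne V$, let $v_{i+1}$ be the element of $V$ in the first coset which misses $V_i$, and put $V_{i+1}=\langle V_i,v_{i+1}\rangle$. By Lagrange's theorem we reach $V$ in at most $\Omega(|U|)$ steps. The elements $v_1,\dots,v_i$ determine whether the process stops and, if it does not, the coset containing $v_{i+1}$. Each step thus offers at most $|G|$ choices, and there are at most $|G|^{\Omega(|U|)}$ subgroups $V$.
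\end{proof}

The universal extension allows us to remove every hypothesis on $A$. We need two results from algebraic geometry over an algebraically closed field. By the B\'ezout inequality \cite{Heintz}, the zero set in $k^N$ of any family of polynomials of degree at most $2$ has at most $2^N$ irreducible components. By rigidity of homomorphisms (see \cite{Brion}), if $\Gamma$ is a linear algebraic group and $V$ is a finite group whose order is non-zero in $k$, then the conjugation orbits of $\Gamma$ on the variety $\Hom(V,\Gamma)$ are open.

\begin{theorem}\label{th:unif}
Let $k$ be algebraically closed and let $H$ be a Hopf algebra of finite dimension $n$. Assume that $m=\dim\ov H$ is non-zero in $k$. Then there are at most $2^{mn^2}$ isomorphism types of Hopf algebras coisoclinic to $H$. Consequently
$$[E:A]^f\le2^{mn^2}\le2^{n^3}$$
for every extension $A\subseteq E$, of any dimension, having $H$ as a complement.
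\end{theorem}

\begin{proof}
By Theorem~\ref{th:main} it suffices to treat $\bA\subseteq\bE$. By (F2) and (F3), $\ov H=kU$ with $|U|=m$. Proposition~\ref{pr:groups} applies with $\Gamma=\bG U$. Decompose $H=\bigoplus_uH^u$ as in (F4). By \eqref{adtriv}, $H_{\ad}\subseteq H^1$.

\emph{Step 1: $\Gamma$ is a linear algebraic group.} The conditions defining a coisoclinism are polynomial, so $\bG$ is closed in $GL(H)$. Fix $u\in U$ and choose $g\in H^u$ with $\eps(g)=1$, so that $\ov g=u$. Let $\sigma\in\bG$. By \eqref{mp0} and Theorem~\ref{th:red}(2) we have $u\trr\sigma=g\trr\sigma=g_1\,\sigma\,S(g_2\trl\sigma)$. Since $h\trl\sigma=\sigma(h)$, we get
$$u\trl\sigma=\ov{\sigma(g)},\qquad(u\trr\sigma)(y)=\sigma(yg_1)\,S(\sigma(g_2))\quad(y\in H).$$
Both expressions are polynomial in $\sigma$. The first takes values in the finite set $U$, so it is locally constant. Therefore the operations
$$(\sigma u)(\tau v)=\sigma(u\trr\tau)\,(u\trl\tau)v,\qquad(\sigma u)^{-1}=(u^{-1}\trr\sigma^{-1})(u^{-1}\trl\sigma^{-1})$$
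are morphisms on the affine variety $\Gamma=\bG\times U$.

\emph{Step 2: the variety of complements.} Let $X\subseteq\End(H)^U$ be the set of families $\theta=(\theta_u)$ of coalgebra automorphisms of $H$ such that $\theta_u(1)=1$, $\theta_1=\Id$, and the product
\begin{equation}\label{theta}
h\bullet g=\theta_u(h)\,g\qquad(h\in H,\ g\in H^u)
\end{equation}
is associative. Apart from the open condition of invertibility, these are equations of degree at most $2$ in $mn^2$ variables. So $X$ has at most $2^{mn^2}$ irreducible components.

For $r\in\DM(\ov H,\bA)$ the family $(r(u))_u$ belongs to $X$, and \eqref{theta} is then the product of $H_r$. Conversely, let $\theta\in X$. Then \eqref{theta} makes $H$ a bialgebra. It is a Hopf algebra, because its Galois map, given by $h\ot g\mapsto\theta_u(h)g_1\ot g_2$ on $H\ot H^u$, is bijective. Since $H_{\ad}\subseteq H^1$, we have $\bullet\in\Pp$. By Theorem~\ref{th:real}, $H_\bullet=H_r$ for some $r$. The product determines the family, as $\theta_u(h)=(h\bullet g_1)S(g_2)$ for $g\in H^u$ with $\eps(g)=1$. Hence $\theta_u=r(u)$. Thus $X\subseteq\bG^U$ parameterizes the complements, and $\theta$ corresponds to the subgroup $V_\theta=\{\theta_uu\mid u\in U\}$ of $\Gamma$.

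\emph{Step 3: each component gives one isomorphism type.} Let $Y$ be an irreducible component of $X$. The bijection $u\mapsto\theta_uu$ transports the group law of $V_\theta$ to the law $u\star v=(u\trl\theta_v)v$ on $U$. By Step 1 this law does not depend on $\theta\in Y$. We obtain a morphism
$$Y\to\Hom\bigl((U,\star),\Gamma\bigr),\qquad\theta\mapsto(u\mapsto\theta_uu).$$
Since $Y$ is connected and the orbits are open, its image lies in a single orbit. So for $\theta,\theta'\in Y$ the subgroups $V_\theta$ and $V_{\theta'}$ are conjugate in $\Gamma$. As $\Gamma=V_\theta\bG$, we have $V_{\theta'}=\sigma^{-1}V_\theta\sigma$ for some $\sigma\in\bG$. By Proposition~\ref{pr:groups} the corresponding complements in $\bE$ are conjugate under $\sigma$, and hence isomorphic.
\end{proof}

For semisimple Hopf algebras the universal extension is finite, as it is in Cayley's theorem. Recall that in characteristic zero a finite dimensional Hopf algebra is semisimple if and only if it is cosemisimple (Larson--Radford, see \cite{Mont}), and that it then has finitely many automorphisms \cite{Rad}.

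\begin{theorem}\label{th:ss}
Let $k$ be algebraically closed of characteristic zero and let $H$ be semisimple. Then $\bG(H)$ is finite, $\bA(H)=k\bG(H)$, and $\bE(H)$ is finite dimensional and semisimple.
\end{theorem}

\begin{proof}
We have $\ov H=kU$. By Theorem~\ref{th:red}, $H\trr\bG\subseteq k\bG$ and all deformation maps take values in $k\bG$. So $(k\bG)H$ is a subalgebra containing the generators of $\bE$, and $\bA=k\bG$.

The Hopf algebra $H_{\ad}$ is cosemisimple, so it has finitely many automorphisms. It suffices to show that only finitely many $\sigma\in\bG$ restrict to the identity on $H_{\ad}$. For such a $\sigma$, formula \eqref{fad} and Lemma~\ref{le:conv} show that $c(h)=\sigma(h_1)S(h_2)$ is a cocentral map $H\to H_c=kG(H)$. By (F4), $c$ is determined by the choice of a group-like element for each simple subcoalgebra of $H$. There are finitely many such choices, and $\sigma(h)=c(h_1)h_2$. So $\bG$ is finite. Finally, the coalgebra $\bE\cong k\bG\ot H$ is cosemisimple.
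\end{proof}

\section{Examples}\label{se:ex}

We begin with two descriptions of coisoclinism.

\begin{example}
If $H$ is cocommutative, then $H_{\ad}=k$, and any coalgebra isomorphism $f:H\to H'$ becomes a coisoclinism after multiplication by $f(1)^{-1}$. So the $r$-deformations of $H$ are all the Hopf algebras with the same underlying coalgebra.

For $H=kU$, the Hopf algebra $\bE(H)$ is spanned by group-like elements. By Lemma~\ref{le:faith}(1) they form a permutation group on $U$. This group is transitive and contains the full stabilizer $\bG$ of $1$, so $\bE(kU)=k\,\mathrm{Sym}(U)$. For finite $U$ this is the factorization of \cite{AMgr}. By the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebras of all Lie algebras of a given dimension are also complements in one extension. This holds in any dimension and any characteristic; the finite dimensional case in characteristic zero is \cite[Theorem B]{Ag}.
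\end{example}

\begin{example}
Let $G$, $G'$ be finite groups with centres $Z$, $Z'$. They are \emph{isoclinic} \cite{Hall} if there are isomorphisms $\alpha:G'/Z'\to G/Z$ and $\beta:[G',G']\to[G,G]$ such that $\beta[g',h']=[g,h]$ whenever $\alpha(g'Z')=gZ$ and $\alpha(h'Z')=hZ$. We claim that \emph{the function algebras $\mathbb C^G$ and $\mathbb C^{G'}$ are coisoclinic if and only if $G$ and $G'$ are isoclinic and have the same order.}

Since $(\mathbb C^G)_{\ad}=\mathbb C^{G/Z}$, coisoclinisms are the transposes of the augmented algebra isomorphisms $\phi:\mathbb CG'\to\mathbb CG$ which carry the span of each coset $g'Z'$ to the span of $\alpha(g'Z')$, for some group isomorphism $\alpha$. Given such a $\phi$ and $g\in\alpha(g'Z')$, the element $\phi(g')$ is $g$ times a central unit. So $\phi[g',h']=[g,h]$, and $\phi$ restricts to the required $\beta$.

The converse is the classical comparison of the group algebras of isoclinic groups. Let $P=\{(g,g')\mid\alpha(g'Z')=gZ\}$. Then $[P,P]=\{(\beta(c),c)\mid c\in[G',G']\}$, and $\beta$ maps $D'=Z'\cap[G',G']$ onto $Z\cap[G,G]$. As $|Z|=|Z'|$, there is a bijection $\chi\mapsto\chi'$ between the characters of $Z$ and of $Z'$ such that $1'=1$ and $\chi'=\chi\beta$ on $D'$. The character $(z,z')\mapsto\chi(z)^{-1}\chi'(z')$ is trivial on $(Z\times Z')\cap[P,P]$. So it extends to a linear character $\lambda_\chi$ of $P$, and we take $\lambda_1=1$. Let $e_\chi$, $e_{\chi'}$ be the corresponding idempotents of $\mathbb CZ$, $\mathbb CZ'$. Then
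$$\phi(g'e_{\chi'})=\lambda_\chi(g,g')\,g\,e_\chi\qquad\bigl((g,g')\in P\bigr)$$
is well defined and is an isomorphism of the required kind.
\end{example}

The next example answers Question 1 of \cite{AM} in the negative.

\begin{example}\label{ex:doi}
Let $\mathrm{char}\,k\ne2$ and let $H=H_4\ot H_4$ be the tensor square of Sweedler's Hopf algebra. The first factor is generated by a group-like $g$ and by $x$, with $g^2=1$, $x^2=0$, $xg=-gx$ and $\Delta(x)=x\ot1+g\ot x$. Call the generators of the second factor $h$ and $y$. In $\ov H\ot H$ we have
$$\ov x\ot1+\ov g\ot x=1\ot x+\ov x\ot g,$$
so $\ov x=0$ and $\ov g=1$. The same holds for $y$ and $h$, so $\ov H=k$. By Theorem~\ref{th:red}(3), $H_r=H$ for every matched pair $(A,H,\trr,\trl)$ and every deformation map $r$.

Let $\tau$ be the normalized Sweedler cocycle obtained by pulling back the bicharacter $(g^ih^j,g^{i'}h^{j'})\mapsto(-1)^{ji'}$ along the Hopf projection $H\to k\langle g,h\rangle$. Doi's deformation $H_\tau$ \cite{Doi} has the product $a\cdot_\tau b=\tau(a_1,b_1)\,a_2b_2\,\tau^{-1}(a_3,b_3)$. Put $w=gh$ and let $b=x^iy^ju$ with $u\in\langle g,h\rangle$. Then
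$$w\cdot_\tau b=(-1)^i\,wb,\qquad b\cdot_\tau w=(-1)^j\,bw=(-1)^i\,wb.$$
So $w\ne1$ is a central group-like element of $H_\tau$, whereas $H$ has no such element. Thus $H_\tau$ is not isomorphic to any $r$-deformation of $H$.
\end{example}

We now answer Question 2 of \cite{AM}.

\begin{theorem}\label{th:inf}
An extension of finite dimensional Hopf algebras with infinite factorization index exists over $k$ if and only if $k$ is infinite and of characteristic $p>0$. In that case there is one with $\dim A=p$, $\dim E=p^5$ and $[E:A]^f=|k|$.
\end{theorem}

\begin{proof}
Over a finite field $E$ has finitely many subspaces, and in characteristic zero Theorem~\ref{th:bound} applies. Let $k$ be infinite of characteristic $p$. Let $\mathfrak e$ be the Lie algebra with basis $a,x,y,s,t$ whose only non-zero brackets of basis elements are, up to antisymmetry,
$$[x,y]=s,\qquad[a,y]=t.$$
All inner derivations have square zero and $s,t$ are central. By Jacobson's criterion \cite[Chapter V, \S7]{Jac}, $\mathfrak e$ is a restricted Lie algebra with
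$$a^{[p]}=x^{[p]}=y^{[p]}=0,\qquad s^{[p]}=s,\qquad t^{[p]}=t.$$
Let $A=u(ka)\subseteq E=u(\mathfrak e)$ be the restricted enveloping algebras. For $\lambda\in k$ we have $(x+\lambda a)^{[p]}=0$, so $x+\lambda a$, $y$, $s$, $t$ span a restricted subalgebra $\mathfrak h_\lambda$. By the Poincar\'e--Birkhoff--Witt theorem, $u(\mathfrak h_\lambda)$ is an $A$-complement of $E$.

A Hopf algebra isomorphism $u(\mathfrak h_\lambda)\to u(\mathfrak h_\mu)$ gives, on primitive elements, an isomorphism of restricted Lie algebras $\mathfrak h_\lambda\to\mathfrak h_\mu$. It preserves the common centre $ks+kt$, and also the set $\mathbb F_ps+\mathbb F_pt$ of central solutions of $z^{[p]}=z$. So it acts on the centre by a matrix in $GL_2(\mathbb F_p)$. It also carries the derived algebra $k(s+\lambda t)$ to $k(s+\mu t)$. Hence for each $\lambda$ there are only finitely many such $\mu$, and $[E:A]^f\ge|k|$. Equality holds since $E$ has only $|k|$ subspaces.
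\end{proof}

The last two results show that Theorem~\ref{th:bound} has the right exponent and that the hypothesis on $\ov H$ in Theorem~\ref{th:unif} cannot be weakened.

\begin{proposition}\label{pr:sharp}
The bound of Theorem~\ref{th:bound} on the number of complements is attained for all pairs of dimensions which are powers of one prime $\ell\ne\mathrm{char}\,k$. Moreover, for each $\eta>0$ there is an extension satisfying the hypotheses of that theorem, with $A\ne k$ and $H\ne k$, such that
$$[E:A]^f\ge(\dim A)^{(1-\eta)\Omega(\dim H)}.$$
\end{proposition}

\begin{proof}
We use extensions of group algebras $kG\subseteq k\Gamma$. The subgroup $\mathbb F_\ell^s$ of $\mathbb F_\ell^s\times\mathbb F_\ell^d$ has exactly $\ell^{sd}$ complements, which proves the first claim.

For the second we adapt Higman's count of $\ell$-groups \cite{Hig}. Let $V$, $W$, $T$ be $\mathbb F_\ell$-spaces of dimensions $s$, $s$, $d$. Let $G=\Hom(V,W)$ act on $V\oplus W$ by $\phi\cdot(v,w)=(v,w+\phi(v))$, and put $\Gamma=(G\ltimes(V\oplus W))\times T$. Each of the $\ell^{s^2d}$ linear maps $r:T\to G$ gives a complement $U_r$ of $G$, generated by $V\oplus W$ and the elements $r(t)t$. It has order $\ell^{d+2s}$, and the commutator of $r(t)t$ with $v\in V$ is $r(t)(v)\in W$.

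Fixed bases of $T$, $V$, $W$ give $d+2s$ generators of $U_r$. Their images under an isomorphism from $U_r$ onto a given group determine $r$, through the commutators. So each isomorphism type occurs for at most $\ell^{(d+2s)^2}$ maps $r$, and
$$\frac{\log[k\Gamma:kG]^f}{\Omega(|U_r|)\log|G|}\ \ge\ \frac{s^2d-(d+2s)^2}{s^2(d+2s)}.$$
For $s=j^2$ and $d=j^3$, the right hand side tends to $1$ as $j\to\infty$.
\end{proof}

\begin{theorem}\label{th:opt}
Let $k$ be algebraically closed and let $Q$ be a finite dimensional cocommutative Hopf algebra. The following are equivalent:

$(1)$ $[E:A]^f$ is finite whenever $E$ has a finite dimensional $A$-complement $H$ with $\ov H\cong Q$;

$(2)$ $\dim Q$ is non-zero in $k$.
\end{theorem}

\begin{proof}
Theorem~\ref{th:unif} shows that $(2)$ implies $(1)$. Assume that $p=\mathrm{char}\,k$ divides $\dim Q$. The coordinate ring of a finite connected group scheme over $k$ has the form $k[x_1,\dots,x_s]/(x_i^{p^{e_i}})$ \cite[Section 14.4]{Wat}. Hence $Q$ is isomorphic, by a unital coalgebra map, to the group algebra $Q'$ of the group scheme $C\times\prod_i\alpha_{p^{e_i}}$, where $C$ is cyclic of order $|G(Q)|$. This group scheme has a quotient $L$ isomorphic to $\mathbb Z/p$ or to $\alpha_p$.

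Let $P=\langle a\rangle\times\langle b\rangle\cong(\mathbb Z/p)^2$ and $V=kP$. Let $F\subseteq GL(V)$ be the finite group generated by $P$ and a scalar root of unity $\zeta\ne1$. Let $N$ be the Frobenius kernel of the vector group $V$, and put $G=N\rtimes F$. Then $G(k)=F$ and $\mathrm{Lie}\,G=V$. The centre of the group scheme $G$ is trivial, since $F$ acts faithfully on $N$ and $\zeta-1$ is invertible. So $K=\mathcal O(G)$ satisfies $K_{\ad}=K$. Put $H=Q\ot K$. Then $H_{\ad}=K$. The projection $H\to Q$ is cocentral, so \eqref{adtriv} gives $\ov H\cong Q$.

For $\lambda\in k$ put $z_\lambda=(a-1)+\lambda(b-1)\in kP\subseteq\End(V)$. This operator commutes with $F$, and $z_\lambda^p=0$. Let $L$ act on $V$ as follows: a generator of $\mathbb Z/p$ acts by $1+z_\lambda$, or a generator of $\mathrm{Lie}\,\alpha_p$ acts by $z_\lambda$. Then $L$ acts on $G$ by automorphisms, trivially on $F$. We obtain a semi-direct product Hopf algebra $H_\lambda=Q'\ltimes K$. As a coalgebra and as a right $K$-module it is $Q'\ot K$. So $H_\lambda$ is coisoclinic to $H$, and $(H_\lambda)_{\ad}=K$.

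The adjoint action of $H_\lambda$ on the commutative algebra $K$ induces an action on $V=(K^+/(K^+)^2)^*$, whose image in $\End(V)$ is $k[z_\lambda]$. An isomorphism $H_\lambda\cong H_\mu$ preserves $K$, so it induces an automorphism of $G$. The differential of this automorphism normalizes $F$ and conjugates one of $k[z_\lambda]$, $k[z_\mu]$ to the other. Since $kP$ is spanned by the finite group $F$, such conjugations induce only finitely many automorphisms of $kP$. Moreover $k[z_\lambda]$ determines $\lambda$, as one sees modulo the square of the radical of $kP$. So the $H_\lambda$ fall into infinitely many isomorphism types, and $[\bE(H):\bA(H)]^f$ is infinite by Theorem~\ref{th:main}.
\end{proof}

\section{Left and right complements}\label{se:lr}

In this section $k$ may be any commutative ring, as in \cite{AM}. A Hopf subalgebra $H$ is a \emph{left} $A$-complement of $E$ if the multiplication $H\ot A\to E$ is bijective. For bijective antipodes, left and right complements agree by a result of Agore, Bontea and Militaru \cite{ABM}. Question 3 of \cite{AM} asks whether the two factorization indices can differ otherwise.

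\begin{theorem}\label{th:lr}
In any extension of Hopf algebras $A\subseteq E$, the left $A$-complements are exactly the right $A$-complements. In particular the left and right factorization indices are equal.
\end{theorem}

\begin{proof}
Since $A$ and $H$ can be interchanged, it suffices to show that a right complement $H$ is a left complement. Define
$$h*a=\bigl(h\trl S(a_1)\bigr)\trr a_2\qquad(h\in H,\ a\in A).$$
The main point is that $*$ is a left action of $H$ on $A$.

We have $\Delta(h\trl S(a))=h_1\trl S(a_2)\ot h_2\trl S(a_1)$. So \eqref{mp4}, evaluated at $h\trl S(a_1)\ot a_2$, reads
\begin{equation}\label{lr1}
h_1\ot h_2*a=h_2\trl S(a_1)a_3\ot h_1*a_2.
\end{equation}
Together with \eqref{mp0} this gives
\begin{equation}\label{lr2}
\bigl(h\trl S(a_1)\bigr)a_2=(h_2*a)\,h_1.
\end{equation}
In \eqref{lr1}, replace $a$ by $a_1$ and act with $S(a_2)$ on the first factor. We get
$$h_1\trl S(a_2)\ot h_2*a_1=h_2\trl S(a_1)\ot h_1*a_2.$$
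Consequently
\begin{align*}
\Delta(h*a)&=h_1*a_2\ot\bigl(h_2\trl S(a_1)\bigr)\trr a_3\\
&=h_2*a_1\ot\bigl(h_1\trl S(a_2)\bigr)\trr a_3=h_2*a_1\ot h_1*a_2.
\end{align*}
Also $\eps(h*a)=\eps(h)\eps(a)$. Thus $*:H^{\rm cop}\ot A\to A$ is a coalgebra map, and its convolution inverse is $h\ot a\mapsto S(h*a)$. On the other hand, \eqref{mp2} and \eqref{mp4} give
$$\eps(h)\eps(a)1=h\trr\bigl(S(a_1)a_2\bigr)=\bigl(h_2\trr S(a_1)\bigr)(h_1*a_2).$$
By the uniqueness of inverses, $S(h*a)=h\trr S(a)$. Using \eqref{mp3} and \eqref{mp4} in the last line, we obtain
\begin{align*}
g*(h*a)&=\bigl(g\trl S(h_2*a_1)\bigr)\trr(h_1*a_2)\\
&=\Bigl[\bigl(g\trl(h_2\trr S(a_1))\bigr)\bigl(h_1\trl S(a_2)\bigr)\Bigr]\trr a_3\\
&=\bigl((gh)\trl S(a_1)\bigr)\trr a_2=(gh)*a.
\end{align*}
Since $1*a=a$, the map $*$ is an action.

It follows that $\Psi:H\ot A\to A\ot H$, $\Psi(h\ot a)=h_2*a\ot h_1$, is bijective, with inverse $a\ot h\mapsto h_1\ot S(h_2)*a$. The endomorphism $T(h\ot a)=h\trl S(a_1)\ot a_2$ of $H\ot A$ is bijective as well, with inverse $h\ot a\mapsto h\trl a_1\ot a_2$. By \eqref{lr2}, the multiplication $H\ot A\to E$ is $\Psi T^{-1}$ followed by the multiplication $A\ot H\to E$. So it is bijective.
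\end{proof}

\section{Outlooks and open problems}\label{se:open}

Let $k$ be algebraically closed of characteristic zero, and let $N(n)$ be the largest factorization index of an extension with an $n$-dimensional complement. By Theorem~\ref{th:unif}, $N(n)\le2^{n^3}$. Also, $N(n)$ is at least the number of groups of order $n$. Unlike the bound of Theorem~\ref{th:bound}, this upper bound is probably far from optimal, and we have not determined the growth of $N(n)$.

\textbf{Question A:} \emph{Is $\log N(n)$ bounded by a polynomial in $\log n$?}

Theorem~\ref{th:ss} realizes each coisoclinism class of semisimple Hopf algebras in a finite dimensional extension. In general $\bG(H)$ is infinite, as it already is for Sweedler's Hopf algebra.

\textbf{Question B:} \emph{Which pairs of coisoclinic, finite dimensional, non-semisimple Hopf algebras occur as complements in a common finite dimensional extension?}

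\end{document}
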